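\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bpart}{\bm{\partial}}
\newcommand{\br}{{\bf r}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bB}{{\bf B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\begin{document}

\title{Three-center MICZ system, integrability and the maximal number of monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We show that the MICZ system with three Dirac monopoles, of
arbitrary charges and at arbitrary points, is Liouville integrable on the
conformally flat space with the metric $d\br^2/(r_1r_2r_3)$, where $r_I$ are
the distances to the monopoles. Its constants of motion are quadratic in the
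momenta and are given explicitly. Three collinear monopoles can be
incorporated into any system separable in the corresponding cyclidic
coordinates, including the two-center Kepler system on the sphere. We also
prove that the number three cannot be increased. With four or more monopoles,
no conformal factor and no potential with at most Coulomb-type singularities
lead to a system integrable by polynomials in the momenta, of whatever degree.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
The problem of two fixed Coulomb centers has been known to be integrable since
Euler and Jacobi, whereas a third center destroys analytic integrability
\cite{ncenter}. The magnetic counterpart of this subject starts with the
MICZ-Kepler system of Zwanziger, McIntosh and Cisneros \cite{micz}, in which a
Dirac monopole is accompanied by an inverse-square potential. Krivonos,
Nersessian and Ohanyan \cite{kno} extended this prescription to $N$ monopoles
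on a space with the metric $G(\br)d\br^2$. Their multi-center MICZ system is
\be
\cH=\frac{\bpi^2+f^2}{2G}+U_0(\br),\qquad
\{x_i,\pi_j\}=\delta_{ij},\qquad \{\pi_i,\pi_j\}=\epsilon_{ijk}B_k,
\label{H}
\ee
where $\bpi$ is the kinetic momentum and
\be
\bB=\sum_{I=1}^N\frac{s_I\br_I}{r_I^3}+\bB_0,\qquad
f=\sum_{I=1}^N\frac{s_I}{r_I}+\bB_0\cdot\br,\qquad \br_I=\br-\ba_I .
\label{Bf}
\ee
The points $\ba_I$ are distinct, $s_I\neq0$ are the monopole numbers, and
$\bB_0$ is a uniform field. The charge of the particle is absorbed in $s_I$ and
$\bB_0$. The main result of \cite{kno} is that separability in elliptic or
parabolic coordinates survives when monopoles are put at the two foci.

The two-center system was later solved classically \cite{no} and studied
quantum mechanically \cite{bo}. Related systems are known on spheres and
hyperboloids \cite{no,gw,mn}, and among axially symmetric magnetic systems of
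spheroidal and parabolic type \cite{bks}. In four dimensions the two-center
Gibbons-Hawking metrics have integrable geodesic flows \cite{gr}, and Valent's
classification of multi-center metrics with an extra quadratic integral
\cite{valent} contains no metric with three point centers. To our knowledge,
no integrable system (\ref{H}) with more than two monopoles has been given,
and no bound on their number is known for general $G$ and $U_0$.

In this paper we construct integrable three-center systems and show that one
cannot go further. Our first statement is the following.

\medskip
{\sl (A) For any three points $\ba_I$ and any monopole numbers $s_I$ the MICZ
system
\be
\cH=\frac{r_1r_2r_3}{2}\left[\bpi^2+
\left(\frac{s_1}{r_1}+\frac{s_2}{r_2}+\frac{s_3}{r_3}\right)^2\right],
\qquad \bB_0=0,
\label{H3}
\ee
is Liouville integrable, with constants of motion at most quadratic in the
momenta.}
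\medskip

For non-collinear centers this system has no axial symmetry, and its
Hamilton-Jacobi equation does not separate. For collinear centers it belongs
to a family with functional parameters, which extends the elliptic case of
\cite{kno} from two foci to three.

\medskip
{\sl (B) Let three centers lie on a line, and let $(u,v,\varphi)$ be the
cyclidic coordinates (\ref{tau}) with these foci. If $G$ and $U_0$ have the
separable form (\ref{sep}), then the system (\ref{H}) with $\bB_0=0$ is
separable for all $s_1,s_2,s_3$.}
\medskip

For the converse, let $G>0$ and $U_0$ be smooth, away from the centers, on a
connected open set containing the centers. We require only that near each
center
\be
r_IG\ \mbox{ and }\ r_IGU_0\ \mbox{ are smooth functions of }\ (\br,r_I).
\label{reg}
\ee
This holds for the Euclidean, spherical and hyperbolic Coulomb systems, for
the Taub-NUT systems and for (\ref{H3}). Nothing is assumed at infinity. By a
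polynomial constant of motion we mean a polynomial in $\bpi$ whose
coefficients are smooth away from the centers.

\medskip
{\sl (C) Let $N\geq4$, with arbitrary $\ba_I$, $s_I$, $\bB_0$, and arbitrary
$G$, $U_0$ obeying (\ref{reg}). Then there are no polynomial constants of
motion $F_1,F_2$ such that $\cH,F_1,F_2$ are functionally independent. If the
centers are not collinear, every polynomial constant of motion is a function
of $\cH$.}
\medskip

The proof of (C) counts the zeros which the centers impose on the leading term
of a constant of motion. For two degrees of freedom this idea was used by
Bolotin and Kozlov \cite{bk}. In three dimensions their holomorphic
differential is replaced by a conformal Killing tensor, which we write in
twistor variables.

\section{Three-center system: constants of motion}
\label{s2}
\noindent
We begin by constructing two constants of motion of (\ref{H3}). Let
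$R=r_1r_2r_3$ and
\be
\begin{gathered}
h=\frac{\bpi^2+f^2}{2},\qquad f_I=\frac{s_I}{r_I},\qquad
D_I=\br_I\cdot\bpi,\qquad c_{IJ}=\br_I\cdot\br_J,\\
\ell_1=(\br_2\times\br_3)\cdot\bpi,\qquad
\Delta=\br_1\cdot(\br_2\times\br_3),\qquad
b_I=\br_I\cdot\bB=\sum_J\frac{f_Jc_{IJ}}{r_J^2}.
\end{gathered}
\ee
Here and below the remaining members of a triple are obtained by cyclic
permutations of $1,2,3$. We define
\be
\begin{split}
T_1&=r_1^2(D_2D_3-hc_{23})+(f_2-f_3)r_1^2\ell_1
+f_2r_2^2\ell_2-f_3r_3^2\ell_3+\Phi_1,\\
\Phi_1&=(f_1^2+f_2^2+f_3^2)r_1^2c_{23}
-2f_1(f_2r_2^2c_{13}+f_3r_3^2c_{12})-2f_2f_3r_2^2r_3^2 .
\end{split}
\label{T}
\ee
The constants of motion are
\be
\cI_1=T_1-T_2,\qquad \cI_2=T_2-T_3 .
\label{I}
\ee
To prove this, we show that the time derivative of $T_1$ is invariant under
cyclic permutations.

Let a dot denote $R^{-1}\{\,\cdot\,,\cH\}$. Since $\cH=Rh$ and
$\bB=-\bpart f$, the equations of motion are
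\be
\dot\br=\bpi,\qquad
\dot\bpi=\bpi\times\bB+f\bB-h\sum_I\frac{\br_I}{r_I^2}.
\ee
They give
\be
\begin{gathered}
(r_I^2)^{\displaystyle\cdot}=2D_I,\qquad \dot c_{IJ}=D_I+D_J,\qquad
\dot f_I=-\frac{f_ID_I}{r_I^2},\qquad \dot h=-h\sum_I\frac{D_I}{r_I^2},\\
\dot D_1=\frac{f_3\ell_2}{r_3^2}-\frac{f_2\ell_3}{r_2^2}+f(b_1-f)
+h\left(1-\frac{c_{12}}{r_2^2}-\frac{c_{13}}{r_3^2}\right),\\
\dot\ell_1=D_2b_3-D_3b_2+\frac{\Delta(ff_1-h)}{r_1^2}.
\end{gathered}
\label{table}
\ee
After the substitution of (\ref{table}), $\dot T_1$ consists of the symmetric
term $2D_1D_2D_3$ and three further groups of terms.

The first group contains $h$ but not $\Delta$. It equals $h$ times
\be
\begin{split}
&D_3\Big(r_1^2-c_{12}-\frac{r_1^2c_{23}}{r_3^2}\Big)
+D_2\Big(r_1^2-c_{13}-\frac{r_1^2c_{23}}{r_2^2}\Big)
-2c_{23}D_1-r_1^2(D_2+D_3)+r_1^2c_{23}\sum_I\frac{D_I}{r_I^2}\\
&\qquad=-(c_{23}D_1+c_{13}D_2+c_{12}D_3).
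\end{split}
\ee

The second group contains $\ell_I$ or $\Delta$. Put $m_I=D_I\ell_I$. The
identity $\Delta\bpi=\sum_I\ell_I\br_I$ gives
$\Delta(2h-f^2)=m_1+m_2+m_3$, so this group equals
\be
\begin{split}
&f_1(m_3-m_2)+f_2(2m_1+m_2)-f_3(2m_1+m_3)+(f_2-f_3)\Delta(f^2-2h)\\
&\qquad=f_1(m_3-m_2)+f_2(m_1-m_3)+f_3(m_2-m_1).
\end{split}
\ee

The third group is quadratic in the $f_I$. It equals $Q+\dot\Phi_1$, where
\be
\begin{split}
Q={}&r_1^2D_2\big[(f_1+2f_2)b_3-f^2\big]+r_1^2D_3\big[(f_1+2f_3)b_2-f^2\big]\\
&+b_1(f_2r_2^2D_3+f_3r_3^2D_2)-D_1(f_2r_2^2b_3+f_3r_3^2b_2).
\end{split}
\ee
We list the coefficients of the monomials in $f_I$. In each line the first
bracket comes from $Q$ and the second from $\dot\Phi_1$:
\begin{align*}
f_1^2:\quad&\big[c_{13}D_2+c_{12}D_3-r_1^2(D_2+D_3)\big]
+\big[r_1^2(D_2+D_3)\big]=c_{13}D_2+c_{12}D_3,\\
f_2^2:\quad&\Big[\frac{2r_1^2c_{23}D_2}{r_2^2}-r_1^2(D_2+D_3)
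+c_{12}D_3-c_{23}D_1\Big]\\
&\quad+\Big[2c_{23}D_1+r_1^2(D_2+D_3)-\frac{2r_1^2c_{23}D_2}{r_2^2}\Big]
=c_{12}D_3+c_{23}D_1,\\
f_2f_3:\quad&\Big[\frac{r_3^2c_{12}D_2}{r_2^2}+\frac{r_2^2c_{13}D_3}{r_3^2}
-(r_2^2+r_3^2)D_1\Big]+\big[-2r_3^2D_2-2r_2^2D_3\big]\equiv\Theta_1,\\
f_1f_2:\quad&\Big[\frac{r_1^2c_{23}D_2}{r_2^2}-\frac{r_2^2c_{13}D_1}{r_1^2}
+2(c_{13}-r_1^2)D_2+(r_2^2-r_1^2)D_3\Big]\\
&\quad+\Big[\frac{2r_2^2c_{13}D_1}{r_1^2}-2c_{13}D_2-2r_2^2(D_1+D_3)\Big]
=\Theta_3 .
\end{align*}
The coefficients of $f_3^2$ and $f_1f_3$ follow from the symmetry of $Q$ and
$\Phi_1$ under $2\leftrightarrow3$. Altogether,
\be
\dot T_1=2D_1D_2D_3+\sum_{\rm cyc}\Big[-hc_{23}D_1+f_1(m_3-m_2)
+f_1^2(c_{13}D_2+c_{12}D_3)+f_2f_3\Theta_1\Big].
\ee
Thus $\dot T_1=\dot T_2=\dot T_3$, and the functions (\ref{I}) are conserved.

Let the centers be non-collinear. Away from their plane, $D_1,D_2,D_3$ are
linear coordinates in momentum space. Up to multiples of $\bpi^2$, the
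quadratic parts of $\cI_1$ and $\cI_2$ are
\be
D_3(r_1^2D_2-r_2^2D_1),\qquad D_1(r_2^2D_3-r_3^2D_2).
\label{lead}
\ee
At $(D_1,D_2,D_3)=(1,0,0)$ their differentials in the momenta are
$-r_2^2dD_3$ and $r_2^2dD_3-r_3^2dD_2$, while
$\partial\bpi^2/\partial D_1\neq0$. Hence $\cH,\cI_1,\cI_2$ are functionally
independent. The relation $\{\cI_1,\cI_2\}=0$ is proved at the end of
Section \ref{s4}. The collinear case of (A) is contained in the next Section.

\section{Collinear centers: separation of variables}
\label{s3}
\noindent
Let the centers lie on the $z$-axis at $a_1<a_2<a_3$, and let
$(\rho,\varphi,z)$ be cylindrical coordinates. The rotational cyclidic
coordinates (cf.\ \cite{ms}) are defined by
\be
\tau=u+iv=\int^w\frac{dw}{\sqrt{\Pi(w)}},\qquad w=z+i\rho,\qquad
\Pi(w)=\prod_I(w-a_I).
\label{tau}
\ee
This maps the half-plane $\rho>0$ onto a rectangle, and
$d\rho^2+dz^2=R(du^2+dv^2)$. We say that a function {\it splits} if it is the
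sum of a function of $u$ and a function of $v$. Equivalently, it is
annihilated by $\partial_\tau^2-\partial_{\bar\tau}^2$. The system without
monopoles is separable when
\be
GR=\alpha(u)+\beta(v),\qquad GRU_0=V(u)+W(v).
\label{sep}
\ee

Put $\theta_I=\arg(w-a_I)$. In the gauge $A_\varphi=-\sum_Is_I\cos\theta_I$,
and with $\rho f=\sum_Is_I\sin\theta_I$, the Hamiltonian becomes
\be
\cH=\frac{1}{2GR}\Big[p_u^2+p_v^2+\frac{R}{\rho^2}
\Big|p_\varphi+\sum_Is_Ie^{i\theta_I}\Big|^2\Big]+U_0 .
\label{Hcyc}
\ee
We therefore have to show that the functions
\be
\frac{R}{\rho^2},\qquad \frac{R\cos\theta_I}{\rho^2},\qquad
\frac{R\cos(\theta_I-\theta_J)}{\rho^2}
\label{three}
\ee
split.

Suppose that $g(\tau)$ and $k(\bar\tau)$ obey $g'^2=S(g)$ and $k'^2=S(k)$,
with the same polynomial $S$ of degree at most four. Then
\be
(\partial_\tau^2-\partial_{\bar\tau}^2)\log(g-k)=
\frac{S'(g)+S'(k)}{2(g-k)}-\frac{S(g)-S(k)}{(g-k)^2}
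=\frac{S''(g)-S''(k)}{12},
\ee
where the last equality is checked on monomials. Applying
$\partial_\tau\partial_{\bar\tau}$, we find that
\be
[g,k]\equiv\frac{g'k'}{(g-k)^2}
\ee
splits. In particular, $[w,\bar w]=-R/4\rho^2$ splits.

Now take $g^2=w-a_I$ or $g^2=(w-a_I)/(w-a_J)$. Respectively,
\be
4g'^2=\frac{\Pi(w)}{w-a_I},\qquad
4g'^2=\frac{(a_I-a_J)^2\,\Pi(w)}{(w-a_I)(w-a_J)^3}.
\ee
Both expressions are real quadratic polynomials in $g^2$; in the second case
one uses $1-g^2=(a_I-a_J)/(w-a_J)$. So both $k=\bar g$ and $k=-\bar g$ are
allowed. By M\"obius invariance $[g^2,\bar g^2]=[w,\bar w]$, and therefore
\be
[g,\bar g]-[g,-\bar g]=\frac{2g'\bar g'(g^2+\bar g^2)}{(g^2-\bar g^2)^2}
=-\frac{R}{4\rho^2}\cos(\arg g^2).
\ee
This proves that all the functions (\ref{three}) split.

Consequently, the Hamiltonian and its quadratic constant of motion are
\be
\cH=\frac{p_u^2+p_v^2+{\cal V}(u)+{\cal W}(v)}{2(\alpha+\beta)},\qquad
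\cI=\frac{\beta\,(p_u^2+{\cal V})-\alpha\,(p_v^2+{\cal W})}{\alpha+\beta},
\ee
where
${\cal V}+{\cal W}=R\rho^{-2}|p_\varphi+\sum_Is_Ie^{i\theta_I}|^2+2V+2W$.
This is statement (B). The choice $\alpha+\beta=1$, $V=W=0$ gives the
collinear case of (A). For a quadratic $\Pi$ the same computation reproduces
the elliptic case of \cite{kno}.

An example is the two-center Kepler system on the sphere \cite{kh}. As noted
in \cite{no}, it is not covered by the argument of \cite{kno}. Put $a_2=0$ and
$r_0^2=-a_1a_3$, and take the metric of the unit sphere,
$G=4r_0^2/(r_0^2+r^2)^2$. The pairs $(a_1,a_3)$ and $(a_2,\infty)$ are then
antipodal. The functions $g=\sqrt w$ and $k=ir_0/\bar g$ solve the same
equation, with $4S(g)=g^4-(a_1+a_3)g^2-r_0^2$, and
\be
[g,k]=\frac{GR}{8}\,(1+i\cot\chi_2).
\ee
Here $\chi_I$ is the spherical distance to the $I$-th center. The rotation
$w\to r_0^2(w-a_1)/(r_0^2+a_1w)$ preserves the form of the equation for $w$ up
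to a real constant factor, and gives the same formula with $\chi_1$. Hence
$U_0=e_1\cot\chi_1+e_2\cot\chi_2$ satisfies (\ref{sep}). The total flux plays
the role of a fourth monopole at $\br=\infty$. Thus the four poles of this
potential can carry arbitrary magnetic charges with zero sum, the field being
given by (\ref{Bf}).

\section{Polynomial constants of motion}
\label{s4}
\noindent
We return to the general system (\ref{H}), (\ref{reg}). We derive two
conditions which each monopole imposes on a polynomial constant of motion, and
use them to finish the proof of (A).

Fix an energy $E$ and put
\be
\cC=G(\cH-E)=\tfrac12(\bpi^2+f^2)+G(U_0-E).
\ee
Let $\cA_n$ be the space of polynomials $F=F_n+F_{n-1}+\ldots$ of degree at
most $n$ in $\bpi$, taken modulo $\cC$, such that $\{F,\cC\}$ is a multiple of
$\cC$. Every polynomial constant of motion belongs to some $\cA_n$, and
$\cA_0$ consists of the constants. We call the restriction $K$ of $F_n$ to the
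complex cone $\bpi^2=0$ the {\it symbol} of $F$. If $K=0$, then
$F\in\cA_{n-1}$. On this cone the two highest orders of $\{F,\cC\}$ give
\be
\bpi\cdot\bpart F_n=0,\qquad
\bpi\cdot\bpart F_{n-1}+(\bpi\times\bB)\cdot\frac{\partial F_n}{\partial\bpi}=0.
\label{top}
\ee

For $\lambda,\mu\in\mathbb{C}^2$ let
$\langle\lambda,\mu\rangle=\lambda_+\mu_--\lambda_-\mu_+$, and write
$\hat\ba=\ba\cdot\bs$, where $\bs$ are the Pauli matrices. We use the twistor
parametrization
\be
\bpi=\langle\lambda,\bs\lambda\rangle,\qquad \mu=\hat\br\lambda,\qquad
\mu_I=\mu-\hat\ba_I\lambda,\qquad
D_I=\br_I\cdot\bpi=\langle\lambda,\mu_I\rangle .
\ee
Both $\lambda$ and $\mu$ are annihilated by $\bpi\cdot\bpart$. The first
equation in (\ref{top}) says that $K$ is a trace-free conformal Killing tensor
of flat space. On a connected open set, every such tensor of rank $n$ is a
form of degree $n$ in the conformal Killing vectors \cite{eastwood}. The ten
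conformal Killing vectors are $\langle\lambda,\bs\lambda\rangle$,
$\langle\lambda,\bs\mu\rangle$, $\langle\lambda,\mu\rangle$ and
$\langle\mu,\bs\mu\rangle$. Hence $K=K(\lambda,\mu)$ is a form of degree $2n$
on $\mathbb{C}^4$.

\medskip
{\sl The first condition. On the quadric $D_I=0$, parametrized by
$\mu_I=t\lambda$, one has
\be
K\big|_{\mu_I=t\lambda}=t^nk_I(\lambda),
\label{first}
\ee
where $k_I$ is a binary form of degree $2n$.}
\medskip

Indeed, the rotation $\delta\bpi=\bpi\times\bB$ is induced by
$\delta\lambda=\frac i2\hat\bB\lambda$, $\delta\mu=\hat\br\,\delta\lambda$.
Regard $K$ as a function of $(\lambda,\mu_I)$. Since
$\bpi\cdot\bpart\,r_I=D_I/r_I$, the contribution of the $I$-th monopole to
(\ref{top}) is
\be
\begin{gathered}
\frac{is_I}{2}\left(\frac{\mu_I\cdot\partial_\lambda K}{r_I^3}
+\frac{\lambda\cdot\partial_{\mu_I}K}{r_I}\right)
=\bpi\cdot\bpart\,\frac{Z_I}{D_I},\\
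Z_I=\frac{is_I}{2}\left(r_I\,\lambda\cdot\partial_{\mu_I}K
-\frac{\mu_I\cdot\partial_\lambda K}{r_I}\right).
\end{gathered}
\ee
For the uniform field we have
$\hat\br\hat\bB_0\lambda=2(\bB_0\cdot\br)\lambda-\hat\bB_0\mu$. Its
contribution is therefore $K_0+(\bB_0\cdot\br)K_1$, where $K_0,K_1$ are forms
in $(\lambda,\mu)$. This equals $\bpi\cdot\bpart(Z_0/D_0)$ with
$D_0=\bB_0\cdot\bpi$ and
$Z_0=(\bB_0\cdot\br)K_0+\frac12(\bB_0\cdot\br)^2K_1$.

Let $J$ run over $0,1,\ldots,N$, the value $0$ being omitted if $\bB_0=0$.
The expression
\be
{\cal M}=\Big(F_{n-1}+\sum_J\frac{Z_J}{D_J}\Big)\prod_JD_J
\ee
is a form in $\bpi$ annihilated by $\bpi\cdot\bpart$. It is thus a conformal
Killing tensor, and so a polynomial in $(\lambda,\mu)$. For real $\br$ let
$\lambda$ be an eigenvector of $\hat\br_I$, so that $\mu_I=t\lambda$ with
$t=\pm r_I$, and $D_I=0$. By Euler's identity for $K$,
\be
{\cal M}\big|_{\mu_I=t\lambda}=\pm\, is_I\,
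\big[(t\partial_t-n)K|_{\mu_I=t\lambda}\big]\prod_{J\neq I}D_J .
\ee
Both sides are polynomials in $(\lambda,t)$, and each sign occurs on an open
subset of $\mathbb{C}^2\times\mathbb{R}$. So the identity holds everywhere
with both signs, and its right-hand side vanishes. The factors $D_J$ with
$J\neq I$ are not identically zero on the quadric. This proves (\ref{first}).

To state the second condition, let $\nu_{\ba}(K)$ be the order of vanishing at
$t=0$ of
\be
K(\lambda,\ \hat\ba\lambda+c\,t\lambda+t^2\eta)
\label{nu}
\ee
for generic $\lambda,\eta\in\mathbb{C}^2$ and $c\in\mathbb{C}$. For special
$\lambda,\eta,c$ the order can only increase. We write $\nu_I$ for
$\nu_{\ba_I}$. This order is additive under multiplication, and
\be
\nu_I(D_I)=2,\qquad \nu_J(D_I)=0\quad(J\neq I).
\ee
Taking $c=0$, we see that $K$ vanishes on the plane $\mu_I=0$ with
multiplicity at least $\nu_I(K)/2$.

\medskip
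{\sl The second condition. The symbol of any $F\in\cA_n$ obeys}
\be
\nu_I(K)\geq n .
\label{second}
\ee

To prove it, put $\ba_I=0$, $s_I=s$, and use the Kustaanheimo-Stiefel map
$\br=q^\dagger\bs q$, $q\in\mathbb{C}^2$ \cite{ks}. Let $P$ be the momentum
conjugate to $q$, and $\cJ$ the suitably normalized generator of phase
rotations of $q$. Reduction at $\cJ=s$ gives the phase space of a particle in
the field of one monopole, with kinetic momentum $\bpi_0$. The functions $\cJ$
and $r\bpi_0$ are bilinear in $q$ and $P$, and
$P^2/4=r\bpi_0^2+\cJ^2/r$.

Near the center $\bpi=\bpi_0-{\bf A}'$ and $f=s/r+f'$, with smooth ${\bf A}'$
and $f'$. We make $2r\cC$ and $F$ homogeneous in $P$ by inserting powers of
$\cJ/s$:
\be
\begin{split}
\widetilde\cC&=\frac{P^2}{4}-\frac{2\cJ}{s}\,{\bf A}'\cdot r\bpi_0
+\frac{\cJ^2}{s^2}\big[r{\bf A}'^2+2sf'+rf'^2+2rG(U_0-E)\big],\\
\widetilde F&=\sum_j(\cJ/s)^{n-j}F_j\big(\br,\ \bpi_0-\cJ{\bf A}'/s\big).
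\end{split}
\ee
By (\ref{reg}), the coefficients of $\widetilde\cC$ are smooth at $q=0$, where
$\widetilde\cC=P^2/4$. So $\widetilde\cC$ defines a smooth Riemannian metric
on a four-dimensional ball. The bracket $\{\widetilde F,\widetilde\cC\}$ is a
multiple of $\widetilde\cC$ at $\cJ=s$, and hence everywhere by homogeneity.
Thus the trace-free part of $\widetilde F$ is a conformal Killing tensor on
the punctured ball.

In dimension at least three, the trace-free conformal Killing tensors of a
given rank are the projections of the parallel sections of a vector bundle
with a smooth linear connection determined by the metric \cite{bceg}. A
parallel section on a punctured ball extends smoothly to the center. To see
this, transport it along parallel lines from a hyperplane missing the center;
the result is smooth and agrees with the given section on a dense set. Hence
the trace-free part of $\widetilde F$ is smooth at $q=0$.

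We evaluate it on the complex covector
\be
P=d(x_1+ix_2)=2(\bar q_+dq_-+q_-d\bar q_+).
\ee
Here $\cJ=0$, $\bpi_0=(1,i,0)$ and $\widetilde\cC=0$. The value is therefore
$K(\lambda,\mu)$ with
\be
\lambda=(1,0),\qquad \mu_+=|q_+|^2-|q_-|^2,\qquad \mu_-=2\bar q_+q_- .
\ee
On the other hand, this value is a form of degree $n$ in $\bar q_+,q_-$ with
smooth coefficients. Grade its Taylor series by the total degree in
$\bar q_+,q_-$. The algebraically independent functions $\mu_+$ and $\mu_-$
have degrees one and two. So $K$ contains only monomials $\mu_+^j\mu_-^l$ with
$j+2l\geq n$, and (\ref{nu}) is $O(t^n)$ for $\lambda=(1,0)$. Any nonzero
$\lambda$ can be brought to this form by a rotation of the axes and a
rescaling. This proves (\ref{second}).

The two conditions combine as follows. The quadric $D_I=0$ meets the plane
$\mu_J=0$ where $\lambda$ is an eigenvector of $\hat\ba_J-\hat\ba_I$, and there
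$t=\pm|\ba_J-\ba_I|\neq0$. Therefore
\be
\mbox{$k_I$ vanishes to order at least $n/2$ at both eigenvectors of
$\hat\ba_J-\hat\ba_I$},\quad J\neq I.
\label{zeros}
\ee
Non-parallel real vectors give disjoint pairs of eigenvectors. Note also that
$k_I=0$ if and only if the irreducible form $D_I$ divides $K$.

We can now complete the proof of (A). For three non-collinear centers,
(\ref{zeros}) gives four distinct zeros of each $k_I$. If $n=1$ or $n=3$,
their total multiplicity exceeds $2n$, so $K$ is divisible by $D_1D_2D_3$. For
$n=1$ this forces $K=0$. For $n=3$ it does too, because
$\nu_1(D_1D_2D_3)=2<3$.

If $n=2$, the four zeros fix $k_1$ up to a factor. If $k_1=0$, then $K=D_1X$,
where $X$ is a quadratic form with $\nu_2(X),\nu_3(X)\geq2$. In the
coordinates $(\mu_2,\mu_3)$ on $\mathbb{C}^4$ such a form is bilinear and
obeys $X\big(\lambda,(\hat\ba_2-\hat\ba_3)\lambda\big)=0$. This fixes $X$ up
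to a factor, since there is only one skew form on $\mathbb{C}^2$. So the
symbols with $n=2$ form a space of dimension at most two.

For the system (\ref{H3}) this space is spanned by (\ref{lead}). Hence
$\cA_3$ is spanned by $1,\cI_1,\cI_2$. The bracket $\{\cI_1,\cI_2\}$ is a
constant of motion of degree at most three. On each energy level it is
therefore a linear combination of these three functions.

Let $\Sigma$ be the reflection in the plane of the centers, followed by
$\bpi\to-\bpi$. It sends $D_I$ to $-D_I$ and preserves $\ell_I$, $r_I$ and
$c_{IJ}$. So it preserves $\cH$, $\cI_1$, $\cI_2$, and hence
$\{\cI_1,\cI_2\}$. But $\Sigma$ reverses the sign of the Poisson brackets
(\ref{H}). Consequently
\be
\{\cI_1,\cI_2\}=0,
\ee
and (A) is proved.

The derivation of (\ref{first}) is local, and for $n=1$ it implies
(\ref{second}). Thus a system with three non-collinear centers has no
nontrivial linear constant of motion, even locally. Separation of the
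Hamilton-Jacobi equation in a nonzero magnetic field requires such a constant
of motion \cite{bcr}. So in this case (\ref{H3}) is not separable in any
coordinates on the configuration space.

\section{Four and more centers: non-integrability}
\label{s5}
\noindent
The proof of (C) rests on one inequality.

\medskip
{\sl For any four distinct points and any nonzero form $K(\lambda,\mu)$ of
degree $d$,}
\be
\sum_{I=1}^4\nu_I(K)\leq2d .
\label{ineq}
\ee

First we move the points into a plane. Consider analytic arcs which start on
the plane $\mu=\hat\ba\lambda$, with $\lambda\ne0$, and obey
$\langle\lambda,\mu'\rangle+\langle\mu,\lambda'\rangle=0$ at $t=0$. These are
exactly the arcs with $\mu-\hat\ba\lambda=ct\lambda+O(t^2)$, so
$\nu_{\ba}(K)$ is the least order of $K$ along them. This description is
invariant under translations and rotations. It is also invariant under the
exchange $\lambda\leftrightarrow\mu$, which is the inversion
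$\ba\to\ba/\ba^2$. Any four points lie on a sphere or a plane. We may thus
assume that $\ba_I=({\rm Re}\,w_I,{\rm Im}\,w_I,0)$, with distinct
$w_I\in\mathbb{C}$.

Next, put $\lambda=(1,\zeta)$ and $\mu=(\zeta Y,X)$. Then
$K=\sum_j\zeta^j\Gamma_j(X,Y)$, where $\deg_Y\Gamma_j\leq j$ and
$\deg_X\Gamma_j\leq d-j$. Let $\Gamma$ be the first nonzero $\Gamma_j$. In
(\ref{nu}) choose $c=\zeta$ and $\eta=(0,\eta_-)$. This gives
\be
X=w_I+\zeta^2t+\eta_-t^2,\qquad Y=\bar w_I+t .
\ee
The lowest power of $\zeta$ shows that
$\Gamma(w_I+\eta_-t^2,\bar w_I+t)=O(t^{\nu_I(K)})$ for all $\eta_-$. Let
$\gamma_I$ be the least value of $2j+l$ among the monomials
$(X-w_I)^j(Y-\bar w_I)^l$ of $\Gamma$. We have shown that
$\gamma_I\geq\nu_I(K)$, so it suffices to prove
\be
\sum_I\gamma_I\leq2(\deg_X\Gamma+\deg_Y\Gamma).
\label{ineq2}
\ee
Both sides are additive under multiplication, so we may take $\Gamma$
irreducible.

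Let $X(\tau)$ be an even elliptic function of order two with the values $w_I$
at the four half-periods $\omega_I$ (zero included). It is a M\"obius
transform of a suitable Weierstrass function. No three of the four values
$X(\omega_I+\tau_0)$ can coincide, so their cross-ratio is a well-defined
elliptic function of $\tau_0$. The values are distinct at $\tau_0=0$, and two
of them coincide when $2\tau_0$ is a nonzero half-period. The cross-ratio is
therefore nonconstant and takes every value. Choose $\tau_0$ so that it equals
the cross-ratio of the $\bar w_I$. A M\"obius transform of $X(\tau+\tau_0)$ is
then an elliptic function $Y(\tau)$ of order two with
$Y(\omega_I)=\bar w_I$.

The function $\Gamma(X(\tau),Y(\tau))$ has at most
$2(\deg_X\Gamma+\deg_Y\Gamma)$ poles. Since $X'(\omega_I)=0$, it vanishes at
$\omega_I$ to order at least $\gamma_I$. This gives (\ref{ineq2}), unless the
function is identically zero. In that case $\Gamma=0$ is the image curve, and
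$\deg_X\Gamma=\deg_Y\Gamma$ because $X$ and $Y$ have the same order. Also
$\Gamma(w_I,Y)\not\equiv0$, whence $\gamma_I\leq\deg_Y\Gamma$. So
(\ref{ineq2}) holds again, and (\ref{ineq}) is proved.

Now let $N\geq4$, and suppose that $K\neq0$ is the symbol of some
$F\in\cA_n$ with $n\geq1$.

If the centers are not collinear, choose four of them which are not on a line.
From one of these, say $\ba_1$, the other three are seen along three different
lines. (If three of the four are collinear, take the remaining one; otherwise
take any.) By (\ref{zeros}), the form $k_1$ has six zeros of order at least
$n/2$. Its degree is $2n$, so $k_1=0$ and $K=D_1K'$. The form $K'$ has degree
$2n-2$, while (\ref{second}) gives
\be
\sum_{I=1}^4\nu_I(K')\geq4n-2>2(2n-2).
\ee
This contradicts (\ref{ineq}). Hence every $\cA_n$ consists of constants, and
every polynomial constant of motion is constant on each energy level.

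If the centers are collinear, put them on the $z$-axis and let
$L=\langle\lambda,\sigma_3\mu\rangle$. Up to a factor, $L$ is the symbol of
the axial angular momentum. It equals $t\pi_3$ at $\mu_I=t\lambda$, and
$\nu_I(L)=1$. Write $K=L^{n-m}K'$, where $K'$ has degree $2m$ and is not
divisible by $L$. Then $K'$ obeys (\ref{first}) and (\ref{second}) with $n$
replaced by $m$.

Suppose that $m>0$. The coefficient of $t^{2m}$ in (\ref{first}) gives
$K'(0,\mu)\equiv0$. The polynomial $K'(\lambda,z\sigma_3\lambda)$ thus has
degree less than $2m$ in $z$. It has a zero of order at least $m/2$ at each of
the $N\geq4$ centers, so it vanishes identically. But $\mu=z\sigma_3\lambda$
parametrizes the irreducible quadric $L=0$. So $L$ divides $K'$, which is a
contradiction.

Hence $K$ is a multiple of $L^n$, and $\dim\cA_n\leq n+1$. The number of
monomials in two polynomial constants of motion $F_1,F_2$ which lie in $\cA_n$
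grows at least quadratically with $n$. So on every energy level $F_1$ and
$F_2$ obey a nontrivial polynomial relation, and $d\cH,dF_1,dF_2$ are nowhere
independent. This completes the proof of (C).

\section{Conclusion}
\noindent
We have obtained the following results.
\begin{itemize}
\item The three-center MICZ system (\ref{H3}) is Liouville integrable for all
positions and charges of the monopoles. For non-collinear centers it is not
separable, and its constants of motion are given by (\ref{T}), (\ref{I}).
\item Three collinear monopoles can be added to any system of the separable
form (\ref{sep}), in particular to the two-center Kepler system on the sphere.
\item Under the condition (\ref{reg}), three is the largest number of
monopoles at finite points which is compatible with integrability by
polynomials in the momenta.
\end{itemize}

If $s_1+s_2+s_3\neq0$, the potential in (\ref{H3}) grows without bound at the
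centers and at infinity. The energy levels are then compact, and the generic
motion is quasi-periodic. Up to a change of time, the level $\cH=E$ is also
the zero-energy level of the Euclidean three-monopole MICZ system with
$U_0=-E/(r_1r_2r_3)$.

There is a four-dimensional consequence as well. Put $s_I=g_Ip_\phi$ with
$g_I>0$, where $\phi$ is a cyclic variable, as in \cite{kno}. Then
(\ref{H3}) and (\ref{T}) become homogeneous quadratic forms in the momenta.
Hence the metric
\be
ds^2=\frac{1}{r_1r_2r_3}\left[d\br^2+
\frac{(d\phi+{\bf A}\cdot d\br)^2}{{\sf V}^2}\right],\qquad
{\sf V}=\sum_{I=1}^3\frac{g_I}{r_I},\qquad
\bpart\times{\bf A}=-\bpart{\sf V},
\ee
has an integrable geodesic flow. It is conformal to the three-center
Gibbons-Hawking metric \cite{gh} with the potential ${\sf V}$, for which
$\cI_1$ and $\cI_2$ define conformal Killing tensors.

Several questions remain. We have not classified all integrable systems with
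exactly three centers, and we make no claim about the Euclidean three-center
MICZ-Kepler system. The quantum and supersymmetric versions of (\ref{I}) have
not been considered. Finally, the form of (\ref{I}) suggests a relation to
Gaudin-type models, such as the genus-two Hitchin system \cite{gp}. We have
neither established nor used such a relation.

\end{document}
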